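\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\sfp}{\mathsf p}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The measure of invariant tori]{The measure of the invariant tori of the Nos\'e thermostat at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\frac12p^2+V(q)$ have one degree of freedom. Butler proved that, for a periodic $V$ of class $C^r$, $r>4$, and a fixed thermostat mass, Nos\'e's thermostat has KAM tori at high temperature $T$. We show that continuity of $V$ suffices, and that the Gibbs measure of the tori tends to $1$. The convergence is uniform in the mass if $V$ is $C^2$. If $V$ is smooth and the mass is fixed, it has the rate $T^{-1/2}$, which is optimal for primary tori. We also go beyond periodic potentials: for every confining polynomial, KAM tori carry a definite fraction of the Gibbs measure at all high temperatures. For the harmonic oscillator they carry more than half of it.
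\end{abstract}

\maketitle

\section{Introduction}

A system with energy $H$ at temperature $T$ is described by the Gibbs distribution, whose density is proportional to $e^{-H/T}$. Molecular dynamics tries to compute averages over this distribution by following one orbit of an enlarged system. For $H(q,p)=\frac12p^2+V(q)$, the enlargement proposed by Nos\'e \cite{nose} is
\begin{equation}\label{eq:nose}
F=H(q,p_q/s)+\frac{p_s^2}{2M}+T\ln s ,
\end{equation}
where $M>0$ is the thermostat mass and Boltzmann's constant is $1$. The functions $q$, $p=p_q/(s\sqrt T)$ and $z=p_s/\sqrt{MT}$ are coordinates on each level set of $F$. After a change of time, the flow on every level set is that of Hoover's equations \cite{hoover}
\begin{equation}\label{eq:nh}
\dot q=\sqrt M\,p,\qquad \dot p=-\sqrt M\,V'(q)/T-zp,\qquad \dot z=p^2-1 .
\end{equation}
It preserves the \emph{Gibbs measure} $\mu$, the probability measure with density proportional to $\exp(-V/T-p^2/2-z^2/2)$.

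The method requires $\mu$ to be ergodic. Let $\cK$ be the union of the KAM tori of \eqref{eq:nh}. If $\mu(\cK)>0$ then ergodicity fails, and $\mu(\cK)$ is the probability that a simulation started in equilibrium stays on one of these tori forever. Legoll, Luskin and Moeckel \cite{llm1,llm2} found KAM tori in the weak-coupling limit $M\to\infty$, first for the harmonic oscillator. Butler \cite{b3,b4} extended their work to other Hamiltonians and other thermostats.

\subsection{The high-temperature limit}

The main theorem of Butler's paper \cite{b1} states that if $V$ is periodic and $C^r$, $r>4$, and $M$ is fixed, then $F$ has KAM tori for all large $T$. The tori are found near one periodic orbit of the free system. The sequel \cite{b2} treats flat $n$-tori, with $r>2n+2$. Our first theorem removes the differentiability hypothesis from \cite{b1} and measures the tori. Call a KAM torus \emph{primary} if it meets the surface $\{z=0,\ |p|<1\}$ in a graph over the circle of positions.

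\begin{theorem}\label{thm:per}
Let $V:\R/2\pi\Z\to\R$.
\begin{enumerate}
\item If $V$ is continuous, then $\mu(\cK)\to1$ as $T\to\infty$, uniformly in $M\ge M_0$ for each $M_0>0$.
\item If $V$ is $C^2$, then the convergence is uniform in all $M>0$.
\item If $V$ is $C^\infty$ and $M$ is fixed, then the complement of the primary KAM tori has Gibbs measure $O(T^{-1/2})$.
\item If $V=-\cos q$ and $2<M<4$, then this complement has measure at least $cT^{-1/2}$ for large $T$, where $c=c(M)>0$.
\end{enumerate}
\end{theorem}

No smoothness is needed in (1) because $q$ can serve as the time wherever $p\neq0$. The equations can then be written without $V'$, as in \eqref{eq:rough} below, and the return map is analytic however rough $V$ is. This is also how the flow is understood when $V$ is not differentiable.

For smooth $V$ and fixed $M$, the bare limit $\mu(\cK)\to1$ could be deduced from the observation in \cite{b2} that non-degeneracy spreads by analyticity. The rate in (3) requires control of the twist up to the singularity $s=0$.

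\subsection{Confining potentials}

The results of \cite{b1,b2} rest on the boundedness of $V$, which makes $V/T$ a small perturbation. If $V$ is confining, then $V/T$ is of order one on most of the phase space at every temperature. The conclusion of \cite{b1} nevertheless survives.

\begin{theorem}\label{thm:conf}
Let $V:\R\to\R$ be a polynomial of even degree $d\ge2$ with positive leading coefficient. There is a constant $c_d>0$, depending only on $d$, such that for every $M>0$
\[
\liminf_{T\to\infty}\mu(\cK)\ge c_d .
\]
For the harmonic oscillator one can take $c_2=0.53$.
\end{theorem}

The oscillator $V=\frac12\omega^2q^2$ has the single parameter $M\omega^2/T$. The theorem of \cite{llm1}, reproved in \cite{b1}, covers its large values. Theorem \ref{thm:conf} covers its small values, where we know of no earlier proof of non-ergodicity. See \cite{phv} for numerical work.

The mechanism differs from that of Theorem \ref{thm:per}. The thermostat oscillates quickly while the particle slowly crosses the well. There is an adiabatic invariant, but it jumps at each turning point, where the orbit passes close to $s=0$. Suitably magnified, the return map tends to a piecewise linear map. This map has elliptic fixed points because the apsidal angle of the logarithmic potential increases with the angular momentum. The twist comes from a correction of order $(\ln T)^{-2}$.

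Many small islands with total measure of order one were found near separatrix crossings by Neishtadt, Sidorenko and Treschev \cite{nst}; see also \cite{nstv}. Piecewise linear limit maps appear in the work of de Simoi and Dolgopyat on Fermi--Ulam models \cite{dsd}, and Touma and Tremaine \cite{tt} model eccentric orbits in a logarithmic potential by a map. We borrow these points of view, although none of these results applies directly.

\subsection{The threshold temperature}

Together, the two mechanisms give a quantitative meaning to ``high temperature'' for a periodic potential.

\begin{theorem}\label{thm:thr}
Let $V:\R/2\pi\Z\to\R$ be $C^\infty$, with a local minimum at which the first non-zero derivative has order $d$. There is a constant $C=C(V)$ such that $\mu(\cK)>0$ whenever
\[
T\ge C\min(1,M)^{d/2}.
\]
\end{theorem}

This applies to every non-constant analytic potential, and it reaches arbitrarily low temperatures when the thermostat is light.

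\section{Terminology and Notation}

Write $\T=\R/2\pi\Z$. A \emph{KAM circle} of a map is an invariant embedded circle on which the map is $C^1$-conjugate to a Diophantine rotation. A \emph{KAM torus} is the union of the orbits through a KAM circle of some iterate of a return map. The images of such a circle under the return map are minimal sets of the iterate. They are therefore equal or disjoint, and the torus is embedded. The measure of a union of tori means its inner measure.

An estimate holds \emph{in $C^\infty$} if it holds in each $C^k$ norm, with constants depending on $k$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

We use the KAM theorem with P\"oschel's measure estimate \cite{poschel}, in its version for maps \cite{shang}.

\begin{theorem}[KAM]\label{thm:kam}
There is an integer $k$, and for each $B$ a constant $C$, with the following property. Let $J$ be an interval of length between $1/B$ and $B$. Let $\omega$ be real on $J$ and holomorphic on its complex $1/B$-neighbourhood, with $1/B\le|\omega'|\le B$ there. Suppose that a smooth exact symplectic embedding of $\T\times J$ in $\T\times\R$ is $\delta$-close in $C^k$ to $(\psi,y)\mapsto(\psi+\omega(y),y)$. Then its KAM circles which are graphs over $\T$ cover $\T\times J$ except for a set of area at most $C\sqrt\delta$.
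\end{theorem}

When the twist is small, we apply this theorem to a high iterate, using the next two lemmas.

\begin{lemma}\label{lem:comp}
Let $U'\Subset U$ be open subsets of the plane or the cylinder. Let $A_0=\id,A_1,\dots,A_m$ be embeddings of $U$ whose derivatives of orders $1,\dots,k+1$, and those of their inverses, are bounded by $B$. Let $F_i$ be defined on $A_{i-1}(U)$, and put $\delta=\sum_i\|F_i-A_iA_{i-1}^{-1}\|_{C^k}$. If $\delta$ is small, then
\[
\|F_m\circ\dots\circ F_1-A_m\|_{C^k(U')}\le C\delta .
\]
Neither $C$ nor the required smallness depends on $m$.
\end{lemma}

\begin{proof}
On a fixed neighbourhood of $\overline{U'}$ one has $A_i^{-1}F_iA_{i-1}=\id+e_i$ with $\sum\|e_i\|_{C^k}=O(\delta)$. Apply the chain rule and the discrete Gronwall inequality to the composition of these maps, one derivative at a time.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $L_0\in SL_2(\R)$ be conjugate to an irrational rotation, with invariant positive definite form $Q$, and let $\mathcal D=\{Q\le c\}$. Let $Y$ be the Hamiltonian vector field of a function that is analytic near $\mathcal D$, and whose mean over the ellipses is a function of $Q$ with nowhere vanishing second derivative. Consider a sequence of area-preserving maps
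\[
G=L\circ(\id+\gamma Y)+o(\gamma)\quad\text{in $C^\infty$ near $\mathcal D$},
\]
where $L\to L_0$ in $SL_2(\R)$ and $0<\gamma\to0$. Then KAM circles of an iterate of $G$ cover $\mathcal D$ except for a set of area $o(1)$.
\end{lemma}

\begin{proof}
The powers of $L$ approach the group of rotations of $Q$, uniformly in the exponent. Hence
\[
L^{-i-1}GL^i=\id+\gamma L^{-i}YL^i+o(\gamma)
\]
uniformly in $i$. Let $\bar Y$ be the mean of $Y$ over that group. The composition of $B$ consecutive maps of this form is $\id+B\gamma(\bar Y+e)$. Since the powers of $L_0$ are equidistributed, the upper limit of $\|e\|_{C^k}$ along the sequence tends to $0$ as $B\to\infty$, uniformly in the position of the block.

Put $m=\lfloor1/\gamma\rfloor$. Lemma \ref{lem:comp}, applied to the blocks with $A_i=\exp(iB\gamma\bar Y)$, gives $L^{-m}G^m\to\exp\bar Y$ in $C^k$. Thus $G^m$ is $o(1)$-close to a fixed analytic twist map followed by a rotation. It is exact, because it is defined on a disc. Apply Theorem \ref{thm:kam} on $\{c'\le Q\le c\}$ and let $c'\to0$.
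\end{proof}

\section{The Rescaled Thermostat}

Let $\lambda>0$ be a unit of length, to be chosen later. Put $q=\lambda x$, $v(x)=V(\lambda x)/T$ and $\e=\sqrt M/\lambda$. Then \eqref{eq:nh} becomes
\begin{equation}\label{eq:res}
\dot x=\e p,\qquad\dot p=-\e v'(x)-zp,\qquad\dot z=p^2-1 .
\end{equation}
Define
\[
\sigma=e^{-(p^2+z^2)/2},\qquad w=p\sigma,\qquad W=e^{-v}w,\qquad w_*=e^{-1/2}.
\]
The Gibbs measure is a multiple of $e^{-v}\sigma\,dx\,dp\,dz$, and
\begin{equation}\label{eq:wdot}
\dot w=\e v'\sigma\dot z,\qquad \dot W=-\e v'e^{-v}\sigma .
\end{equation}
The involution $\iota(x,p,z)=(x,-p,-z)$ reverses the flow and preserves $\mu$. It therefore suffices to measure the part of $\cK$ in $\{p>0\}$.

The surface $\Sigma=\{z=0,\ |p|<1\}$ is transverse to the flow and has coordinates $(x,w)$, $|w|<w_*$. Let $P$ be its first return map; then $\iota P\iota=P^{-1}$. The flux of $e^{-v}\sigma\,dx\,dp\,dz$ through $\Sigma$ is $dx\,dW$. On the level $F=0$ one has $p_q=\sqrt T\,W$, so the Liouville form restricts on $\Sigma$ to a multiple of $W\,dx$. Hence $P$ is exact symplectic in $(x,W)$.

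\subsection{Polar coordinates}

For $p>0$ define $u$ by $u^2=p^2-1-2\ln p$, with the sign of $p-1$. The inverse $p=\sfp(u)$ is an analytic diffeomorphism $\R\to(0,\infty)$, and $\sfp'=u\sfp/(\sfp^2-1)$. One has $\sfp\sim u$ as $u\to+\infty$ and $\sfp\asymp e^{-u^2/2}$ for $u\le0$. Differentiating the formula for $\sfp'$ shows that $\sfp^{(i)}$ is bounded for each $i\ge1$, and is $O(|u|^i\sfp)$ for $u\le-1$.

Put $(u,z)=(R\cos\phi,R\sin\phi)$. Then
\begin{equation}\label{eq:area}
w=e^{-(1+R^2)/2},\qquad p\sigma\,dp\,dz=\sfp'(u)\,dw\,d\phi ,
\end{equation}
and $\Sigma$ corresponds to $\phi=\pm\pi$. A direct computation gives $\dot\phi=pD/\sfp'(u)$ and
\begin{equation}\label{eq:polar}
\frac{dx}{d\phi}=\frac{\e\,\sfp'(u)}{D},\qquad
\frac{dw}{d\phi}=\frac{\e v'\sigma u}{D},\qquad\text{where } D=1+\frac{\e v'\sigma z}{wR^2}.
\end{equation}
For $0<w<w_*$ define, integrating at constant $w$,
\[
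\Theta(w)=\int_0^{2\pi}\sfp'(u)\,d\phi,\qquad j(w)=-\int_0^{2\pi}\sigma u\,d\phi=-\oint\sigma\,dz .
\]
By Green's theorem, $j$ is the integral of $p\sigma$ over $\{p\sigma\ge w\}$. So \eqref{eq:area} gives
\begin{equation}\label{eq:j}
j'=-\Theta,\qquad j(0)=\sqrt{2\pi},\qquad j(w_*)=0 .
\end{equation}

\subsection{The twist}

As observed in \cite{b1}, the thermostated free particle is a central force problem with a logarithmic potential. The function $\Theta$ is the angle between its successive pericentres. The monotonicity of this angle is due to Castelli \cite{castelli}; see also Rojas \cite{rojas}. We need a quantitative form.

\begin{lemma}\label{lem:theta}
Let $\vartheta(t)$ be $\Theta$ as a function of $t=R^2$. It is analytic on $[0,\infty)$, with
\[
\vartheta(0)=\sqrt2\,\pi,\qquad 0<-\vartheta'\le\sqrt2\,\pi/24 .
\]
It extends holomorphically to $|\arg t|\le\pi/8$, and there
\begin{equation}\label{eq:asy}
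\vartheta(t)=\pi+\pi/t+O(|t|^{-2}\ln^2|t|)\qquad(t\to\infty).
\end{equation}
Consequently $\Theta$ increases from $\pi$ to $\sqrt2\,\pi$, and for each $i\ge1$
\begin{equation}\label{eq:der}
w^i\Theta^{(i)}(w)=\frac{\pi}{2\ln^2w}\left((-1)^{i-1}(i-1)!+o(1)\right)\qquad(w\to0).
\end{equation}
\end{lemma}

\begin{proof}
The integral defining $\Theta$ is even and analytic in $R$, hence analytic in $t$. Its Laplace transform is
\[
\hat\vartheta(y)=2\iint_{p>0}e^{-yR^2}dp\,dz=\frac{\sqrt\pi}{y}\,e^yy^{-y}\,\Gamma(y+\tfrac12).
\]
Binet's formula for $\ln\Gamma(y+\frac12)$ turns this into
\[
\hat\vartheta(y)=\frac{\sqrt2\,\pi}{y}e^{-\hat b(y)},\qquad b(t)=\frac1{t^2}\left(1-\frac{t/2}{\sinh(t/2)}\right).
\]
Here $b(0)=1/24$, and letting $y\to0$ gives $\int_0^\infty b=\frac12\ln2$. Clearly $t^2b(t)$ increases. The function $b$ decreases, because $4b(2t)=(\sinh t-t)/(t^2\sinh t)$ is a quotient of power series with positive coefficients whose ratios decrease. Chebyshev's integral inequality now gives
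\[
(b*b)(t)\le2b(t)\int_0^{t/2}\frac{t^2\,b(s)}{(t-s)^2}\,ds\le4b(t)\int_0^{t/2}b\le(2\ln2)\,b(t).
\]
Therefore, in the expansion
\[
-\vartheta'=\sqrt2\,\pi\sum_{n\ge1}(-1)^{n-1}b^{*n}/n!\,,
\]
each term is at most $\ln2$ times the preceding one in absolute value. The sum lies between $(1-\ln2)b$ and $b$.

By Stirling's formula, $\hat\vartheta=O(1/|y|)$ for $|\arg y|\le3\pi/4$. Throughout this sector
\[
\hat\vartheta(y)=\pi/y-\pi\ln y+\text{const}+O\bigl(|y|(1+\ln^2|y|)\bigr).
\]
Invert the transform along the rays $\arg y=\pm3\pi/4$, joined by the arc $|y|=1/|t|$. The four terms contribute $\pi$, $\pi/t$, $0$ and the remainder in \eqref{eq:asy}. Cauchy's estimates then give $\vartheta'\sim-\pi/t^2$ and $\vartheta^{(i)}=O(|t|^{-1-i})$ in a smaller sector. Since $w\partial_w=-2\partial_t$, this proves \eqref{eq:der}.
\end{proof}

\section{KAM tori in the high-temperature limit}

In this section $V$ is periodic and $V(0)=0$. In $\{p>0\}$, take $x$ as the time and put $E=\frac12p^2+v$. Then
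\begin{equation}\label{eq:rough}
\e\frac{dE}{dx}=-zp,\qquad \e\frac{dz}{dx}=p-\frac1p,\qquad p=\sqrt{2(E-v(x))}.
\end{equation}
These equations are analytic in $(E,z)$, and they make sense for continuous $v$. They preserve the area form
\[
e^{-E-z^2/2}dE\,dz=\frac{e^{-v}}{2\pi}\,dj\,d\psi,\qquad\text{where }\psi=\frac{2\pi}{\Theta}\int_0^\phi\sfp'(u)\,d\phi .
\]
When $v=0$, $j$ is constant and $d\psi/dx=\Omega(j)/\e$, where $\Omega=2\pi/\Theta$. By Lemma \ref{lem:theta}, $\Omega'(j)\ne0$.

\begin{lemma}\label{lem:ann}
Let $J\subset(0,\sqrt{2\pi})$ be a compact interval. Assume either that $M\ge M_0$ and $\delta=\|V\|_{C^0}/T$, or that $M\le1$ and $\delta=\|V\|_{C^2}/T$. If $\delta$ is small, then $\cK$ covers the annulus $\{x=0,\ j\in J\}$ except for a set of area $O(\sqrt\delta)$. Moreover, an orbit starting with $j\in J$ changes $j$ by $O(\delta)$ during one period of $v$, forwards or backwards. The constants depend only on $J$ and $M_0$.
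\end{lemma}

\begin{proof}
The maps below are defined on the discs bounded by the circles $j=\text{const}$, so they are exact.

In the first case take $\lambda=\sqrt M$, so that $\e=1$. The period of $v$ is at most $L_0=2\pi/\sqrt{M_0}$, so it has a multiple $L\in[L_0,2L_0]$. On compact subsets of $\{E>0\}$, the vector field \eqref{eq:rough} and all its $(E,z)$-derivatives are within $O(\delta)$ of those for $v=0$. Hence the time-$L$ map is $(\psi+L\Omega(j),j)+O(\delta)$ in $C^\infty$, and Theorem \ref{thm:kam} applies.

In the second case take $\lambda=1$, so that $\e\le1$. We use one step of classical adiabatic averaging. The equations have the form
\[
\frac{dj}{dx}=v'a_1(j,\psi),\qquad\frac{d\psi}{dx}=\frac{\Omega(j)}\e+v'a_2(j,\psi),
\]
where $a_1,a_2$ are analytic and independent of all parameters. By \eqref{eq:polar}, $a_1=-\Theta\sigma u/\sfp'$, and its mean over $\psi$ is $j$. So $a_1/j-1=\Omega\,\partial_\psi A$ for an analytic function $A$, periodic in $\psi$, and
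\[
\frac d{dx}\left(\ln j-v-\e v'A\right)=O(\e\delta).
\]
Fix $\bar j\in J$, and take complex initial data with $j(0)=\bar j+\e y$, $|y|<r$ and $|\operatorname{Im}\psi(0)|<r$. As long as $|x|\le2\pi$ and the solution stays in a fixed complex neighbourhood of $J\times\T$,
\[
j(x)=j(0)e^{v(x)}+O(\e\delta),\qquad
\psi(x)=\psi(0)+\frac1\e\int_0^x\Omega\bigl(j(0)e^{v}\bigr)+O(\delta).
\]
In particular $\operatorname{Im}\psi=O(r+\delta)$, so the solution does stay there if $r$ is a small constant. In the coordinates $(\psi,y)$, the return map is thus $O(\delta)$-close, on a fixed complex domain, to a twist map with $\omega'(y)=2\pi\Omega'(\bar j)+O(r+\delta)$. By Theorem \ref{thm:kam}, the KAM circles omit a fraction $O(\sqrt\delta)$ of the annulus $|y|\le r/2$. Cover $J$ by such annuli, with bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}, parts (1) and (2)]
Apply Lemma \ref{lem:ann} to an interval slightly larger than $J$. The maps between the sections $x=\text{const}$ preserve area, so $\cK$ omits an area $O(\sqrt\delta)$ of $\{j\in J\}$ in every section. Hence $\mu(\{p>0,\ j\in J\}\setminus\cK)=O(\sqrt\delta)$. The $\mu$-distribution of $(p,z)$ is a standard Gaussian. So $\mu(p>0,\ j\notin J)$ is independent of $T$ and $M$, and it is arbitrarily small when $J$ is large.
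\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}, part (3)]
Take $\lambda=1$ and $\beta=1/T$, so that $v=\beta V$ and $\e$ is fixed. Partition $(0,w_*)$ into intervals $[\bar w-r,\bar w+r]$, where $r$ is between $1/20$ and $1/10$ of the distance from $\bar w$ to $\{0,w_*\}$. Consider an interval with $r\ge\beta^{3/5}$. Let $\bar R$ be the value of $R$ at $\bar w$, and write $w=\bar w+ry$, $|y|\le2$.

Near $w=0$ the operator $\partial_y$ is comparable to $R^{-1}\partial_R$. Near $w_*$ one has $r\asymp\bar R^2$, and $\partial_y$ is comparable to $R\partial_R$. In both cases $\sfp'(u)=O(1)$, while $\sigma u/r$ and $\sigma z/(wR^2)$ are $O(\bar R/r)$, with all their $y$-derivatives. By \eqref{eq:polar},
\[
P(x,y)=(x+\e\Theta(\bar w+ry),\,y)+O(\beta\bar R/r)\quad\text{in }C^\infty .
\]
Put $m=\lceil1/(r\Theta'(\bar w))\rceil$. By Lemma \ref{lem:theta}, $m\asymp\bar R^4$ near $0$ and $m\asymp1/r$ near $w_*$. The same lemma shows that $\omega(y)=m\e\Theta(\bar w+ry)$ satisfies the hypothesis of Theorem \ref{thm:kam}, with the same $B$ for all the intervals. By Lemma \ref{lem:comp}, $P^m$ is within $O(\delta)$ of the corresponding twist map, where
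\[
\delta=m\beta\bar R/r\asymp
\begin{cases}\beta r^{-1}|\ln r|^{5/2}&\text{near }0,\\ \beta r^{-3/2}&\text{near }w_*.\end{cases}
\]
In both cases $\delta=O(\beta^{1/10})$. Replacing $w$ by the canonical coordinate $W$ changes $y$ by $O(\beta/r)=O(\delta)$.

Theorem \ref{thm:kam} now gives invariant graphs of $P^m$ that omit an area $O(r\sqrt\delta)$ of $\{|W-\bar w|\le r\}$. By exactness, each graph meets its image under $P$. It therefore equals its image, and it generates a primary torus.

The return time is $O(1+\bar R)$, since $\sfp'/\sfp=O(1+|u|)$. So the orbit segments that join the omitted set to its image have measure $O\bigl((1+\bar R)r\sqrt\delta\bigr)$. This is $O(\sqrt\beta\,r^{1/4})$ at both ends of $(0,w_*)$. The radii decrease geometrically towards the ends, so the sum over all the intervals is $O(\sqrt\beta)$.

At every point of $\{p>0\}$ not yet accounted for, $w$ is within $O(\beta^{3/5})$ of $0$ or $w_*$. By \eqref{eq:area}, these points have measure $O(\beta^{3/5}|\ln\beta|^{1/2})=o(\sqrt\beta)$.
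\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}, part (4)]
Keep $\lambda=1$. Since $\sqrt2<\e<2$, there is a $w_0$ with $\e\Theta(w_0)=2\pi$. Let $p_0(\xi)$ be the momentum on the free orbit with $w=w_0$ after it has travelled a distance $\xi$ from $\Sigma$. It is even, $2\pi$-periodic and increasing on $[0,\pi]$. Therefore
\[
a=w_0\int_0^{2\pi}p_0(\xi)^{-2}\cos\xi\,d\xi>0 .
\]
By \eqref{eq:wdot}, $dW/dx=-\beta Wp^{-2}\sin x$. Writing $W=w_0+\sqrt\beta\,y$, we get for bounded $y$
\[
P(x,y)=(x+2\pi,y)+\sqrt\beta\,\bigl(\e\Theta'(w_0)y,\,-a\sin x\bigr)+O(\beta).
\]
So $O(\beta^{-1/2})$ iterates of $P$ follow a pendulum flow, with error $O(\sqrt\beta)$.

Fix a closed disc that lies inside the libration zone of the pendulum and avoids its centre. For small $\beta$, the increment of $x$ takes values both above and below $2\pi$ along every $P$-orbit starting in this disc. This cannot happen on an invariant graph with irrational rotation number. Hence no primary KAM torus meets the disc. Its area in $(x,W)$ is a positive multiple of $\sqrt\beta$, and flowing it for a short fixed time proves the claim.
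\end{proof}

\section{Potential Wells}

In this section $\e\to0$ along a sequence, and $v\to v_0$ in $C^\infty$ on compact subsets of $\R$. We assume that $v_0$ has a \emph{well}. This means that for $h$ in an open interval $\mathcal H$ there are smooth functions $x_-(h)<x_+(h)$ such that
\[
v_0(x_\pm)=h,\qquad v_0<h\text{ on }(x_-,x_+),\qquad f_\pm(h):=|v_0'(x_\pm)|>0 .
\]
The objects below are defined for $v$ as well as for $v_0$, and they converge locally uniformly with their derivatives.

\subsection{The averaged motion}

Averaging \eqref{eq:polar} over a turn gives, for $w>0$, the vector field $\e X$, where
\[
X=\Theta(w)\,\partial_x-v'(x)j(w)\,\partial_w .
\]
By \eqref{eq:j}, it has the first integral
\[
h=v(x)+K(w),\qquad K(w)=\ln\bigl(\sqrt{2\pi}/j(w)\bigr),\qquad K'=\Theta/j .
\]
Let $\mathcal W$ be the set of $(x,w)$ with $w>0$, $h\in\mathcal H$ and $x_-(h)<x<x_+(h)$. An orbit of $X$ in $\mathcal W$ runs from $(x_-,0)$ to $(x_+,0)$ in the time
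\[
\Phi(h)=\frac1\pi\int_{x_-}^{x_+}\nu(h-v(x))\,dx,\qquad\text{where }\nu=\frac{\pi}{\Theta\circ K^{-1}} .
\]
The function $\nu$ decreases from $1$ to $1/\sqrt2$ and is analytic on $(0,\infty)$. Near $x_\pm$, use $h-v(x)$ as the variable of integration. This shows that $\Phi$ is smooth, that it is analytic if $v$ is, and that
\begin{equation}\label{eq:phi}
\pi\Phi'(h)=\frac1{f_-}+\frac1{f_+}+\int_{x_-}^{x_+}\nu'(h-v(x))\,dx .
\end{equation}

For the potential $v_0$, put $g_\pm=1-\pi f_\pm\Phi'$. Call $h\in\mathcal H$ \emph{good} if $g_-g_+=\cos^2\alpha$ for a real $\alpha$ with $\alpha/\pi$ irrational. In that case $0<g_-g_+<1$ and $\Phi'(h)\ne0$. For good $h$ define
\[
\chi(h)=\frac\pi4\sqrt{(1-g_-g_+)\min(g_-/g_+,\,g_+/g_-)},
\]
and otherwise put $\chi(h)=0$.

\begin{proposition}\label{prop:well}
With $h$ and $\mathcal W$ on the right defined by $v_0$,
\[
\liminf_{\e\to0}\int_{\cK\cap\{p>0\}}e^{-v}\sigma\,dx\,dp\,dz\ \ge\int_{(x,w)\in\mathcal W}\chi(h)\,e^{-v_0}\sigma\,dx\,dp\,dz .
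\]
\end{proposition}

The rest of this section proves the proposition. Let $\tau_->0$ be the time that the flow of $X$ has taken since leaving $(x_-,0)$, and put $\tau_+=\tau_--\Phi(h)<0$. Where $\Phi'\ne0$, these are local coordinates on $\mathcal W\subset\Sigma$. For integers $i$ and $n$, the \emph{cell} $(i,n)$ is the square $|\eta_\pm|\le\frac12$ in the \emph{cell coordinates}
\[
\eta_-=\tau_-/\e-i,\qquad\eta_+=\tau_+/\e+n-i .
\]
The map $\exp(\e X)$ sends the cell $(i,n)$ to the cell $(i+1,n)$, and in cell coordinates it is the identity. The centres of these cells lie on a level $h_n$ with $\Phi(h_n)=n\e$.

Until the proof of the proposition, $n$ depends on $\e$ in such a way that $h_n$ tends to a good value. Put
\[
\ell=\ln(1/\e),\qquad\gamma=\frac{\pi}{2\ell^2},\qquad N=\lfloor\e^{-1/10}\rfloor .
\]
The twist will be of order $\gamma$, so an error that is a positive power of $\e$ is negligible.

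\begin{lemma}\label{lem:outer}
For $N\le i,i'\le n-N$, the map $P^{i'-i}$, from the coordinates of the cell $(i,n)$ to those of the cell $(i',n)$, is $\id+O(\ell^{3/2}/N)$ in $C^\infty$ on bounded sets.
\end{lemma}

\begin{proof}
Let $(\bar x,\bar w)$ be the centre of the cell $(i,n)$, and let $\bar R$ be the value of $R$ there. Then $\bar w\asymp\e\min(i,n-i)$. Also $\bar w$ stays away from $w_*$, so $\bar R$ is bounded below, and $\bar R=O(\sqrt\ell)$.

Put $\xi=(x-\bar x,w-\bar w)/\bar w$ and $a=\e\bar R/\bar w$. We keep $v$ fixed and regard $a$ as a free parameter. Equations \eqref{eq:polar} become
\[
d\xi/d\phi=aZ(\xi,\phi,a),
\]
where $Z$ and all its $(\xi,a)$-derivatives are uniformly bounded for small $\xi$ and $a$. Moreover $Z(\xi,-\phi,-a)=Z(\xi,\phi,a)$. Hence the map $P_a$ from $\phi=-\pi$ to $\phi=\pi$ satisfies $P_{-a}=P_a^{-1}$. If $P_a=\id+aZ_1+a^2Z_2+O(a^3)$, this identity forces $2Z_2=DZ_1\cdot Z_1$. Since $aZ_1=\e X$, we obtain
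\[
P=\exp(\e X)+O(a^3)
\]
in $C^\infty$, in the coordinate $\xi$. In the coordinates $(x,w)/\e$ the error is $O(a^3\bar w/\e)=O(\ell^{3/2}\min(i,n-i)^{-2})$, again in $C^\infty$.

It remains to pass to cell coordinates. Near the left turning point,
\begin{equation}\label{eq:tau}
\tau_-=\int_0^w\frac{d\tilde w}{j(\tilde w)\,f_-(h-K(\tilde w))},
\end{equation}
and there is a similar formula for $\tau_+$ on the right. By \eqref{eq:der}, the derivatives of order $k\ge1$ of $h$ and $\tau_\pm$ in $(x,w)$ are $O(w^{1-k})$. The Jacobian of $(\tau_-,\tau_+)$ has absolute value $|\Phi'|/j$, which is bounded below. So the change from $(x,w)/\e$ to cell coordinates, and its inverse, have bounded derivatives. Sum the errors over $i$ and use Lemma \ref{lem:comp}.
\end{proof}

\subsection{The turning points}

Put $f=f_-(h_n)$ and $\kappa=\sqrt{2\pi}\,f$. Near the left turning point we use the coordinates
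\[
\theta=(x-x_-(h_n))/\e,\qquad\eta=w/(\kappa\e).
\]
On $\Sigma$ one has $\iota(\theta,\eta)=(\theta,-\eta)$.

\begin{lemma}\label{lem:inner}
Fix $c,C>0$. For $|\theta|\le CN$ and $-\frac12+c\le\eta\le CN$,
\[
P(\theta,\eta)=\bigl(\theta+\Theta(\kappa\e(\eta+\tfrac12)),\ \eta+1\bigr)+O(\e^{1/3})\quad\text{in }C^\infty .
\]
\end{lemma}

\begin{proof}
Start at $\phi=0$, with $\theta,\eta=O(N)$ and $\eta\ge c/2$. Let $P_+$ and $P_-$ be the maps to the next and the previous intersection with $\Sigma$. Since $P=P_+P_-^{-1}$, it suffices to show that
\begin{equation}\label{eq:half}
P_\pm(\theta,\eta)=\bigl(\theta\pm\tfrac12\Theta(\kappa\e\eta),\ \eta\pm\tfrac12\bigr)+O(\e^{1/3})\quad\text{in }C^\infty .
\end{equation}
We treat $P_+$; for $P_-$ change the signs of $\phi$ and $z$. Note that $R\asymp\sqrt\ell$ and $\partial_\eta R=-1/(\eta R)$, so all the $\eta$-derivatives of $R$ are bounded.

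For $0\le\phi\le3\pi/4$ one has $p\ge\sfp(-R/\sqrt2)\asymp\sqrt w$. Hence $\sigma=w/p=O(\e^{9/20})$, and the same bound holds for the $\eta$-derivatives of $\sigma$. Since $D=1+v'\sigma z/(\kappa\eta R^2)$, equations \eqref{eq:polar} give
\[
d\theta/d\phi=\sfp'(R\cos\phi)+O(\e^{2/5}),\qquad d\eta/d\phi=O(\e^{2/5}),
\]
with all derivatives in $(\theta,\eta)$. For $3\pi/4\le\phi\le\pi$, the function $\sfp'(R\cos\phi)$ and its $\eta$-derivatives are $O(\e^{2/5})$, so this range contributes little to $\Theta$. Therefore the orbit reaches $\phi=3\pi/4$ at the point
\[
\bigl(\theta+\tfrac12\Theta(\kappa\e\eta),\ \eta\bigr)+O(\e^{2/5}).
\]
There $z=z_1:=R/\sqrt2$, and $e^{-z_1^2/2}\asymp\sqrt w$ lies between constant multiples of $\e^{1/2}$ and $\e^{9/20}$.

From here on $p$ may change sign. We take $z$ as the time, decreasing from $z_1$ to $0$. By \eqref{eq:res} and \eqref{eq:wdot},
\[
\frac{d\theta}{dz}=\frac p{p^2-1},\qquad\frac{d\eta}{dz}=\frac{v'(x)}\kappa\,e^{-(p^2+z^2)/2},
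\]
where $p$ is the small root of $pe^{-p^2/2}=\kappa\e\eta\,e^{z^2/2}$. As long as $\theta,\eta=O(N)$, we have $p=O(N\sqrt\e)=O(\e^{2/5})$ and $v'(x)=-f+O(\e N)$. So this vector field is
\[
\bigl(0,\ -e^{-z^2/2}/\sqrt{2\pi}\bigr)+O(\e^{2/5}).
\]
The error bound holds for all derivatives in $(\theta,\eta)$, and each derivative in $z$ costs a factor $O(\sqrt\ell)$. The interval has length $O(\sqrt\ell)$, and $z_1$ has bounded derivatives in the initial data. Finally, $\int_0^{z_1}e^{-z^2/2}dz/\sqrt{2\pi}=\frac12+O(\e^{2/5})$ in $C^\infty$. Thus this part of the orbit adds $(0,\frac12)+O(\e^{1/3})$ to $(\theta,\eta)$, which proves \eqref{eq:half}.
\end{proof}

Define an even function $\Lambda$ on $(-\frac12,\frac12)$ by $\Lambda=O(\eta^4)$ and
\[
\Lambda'''(\eta)=\sum_{l\ge0}\left[(l+\tfrac12-\eta)^{-2}-(l+\tfrac12+\eta)^{-2}\right].
\]
Its Maclaurin series converges on this interval, and the coefficients of $\eta^4,\eta^6,\dots$ are all positive.

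\begin{lemma}\label{lem:inv}
Let $N\le i\le n-N$, and put $I_-=P^i\iota P^{-i}$ and $I_+=P^{i-n}\iota P^{n-i}$. There are numbers $\tilde g_\pm\to g_\pm$ such that, in the coordinates of the cell $(i,n)$,
\begin{align*}
I_-(\eta_-,\eta_+)&=\bigl(-\eta_-,\ \eta_+-2\tilde g_-\eta_--\gamma f_-\Phi'\Lambda'(\eta_-)\bigr)+o(\gamma),\\
I_+(\eta_-,\eta_+)&=\bigl(\eta_--2\tilde g_+\eta_+-\gamma f_+\Phi'\Lambda'(\eta_+),\ -\eta_+\bigr)+o(\gamma),
\end{align*}
in $C^\infty$ on compact subsets of the open cell. Here $g_\pm$, $f_\pm$ and $\Phi'$ are evaluated at $\lim h_n$.
\end{lemma}

\begin{proof}
Let $\theta$ be bounded and $|\eta|\le\frac12-c$. By \eqref{eq:der}, the first $N$ iterates of the explicit map in Lemma \ref{lem:inner}, and their inverses, have bounded derivatives; the largest sum that occurs is $O(\gamma\ln N)$. Lemma \ref{lem:comp} gives
\[
P^N(\theta,\eta)=\Bigl(\theta+\sum_{l=0}^{N-1}\Theta(\kappa\e(\eta+l+\tfrac12)),\ \eta+N\Bigr)+O(N\e^{1/3}).
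\]
At a point with $\theta=O(N)$ and $\eta\asymp N$, formula \eqref{eq:tau} and the identity $K'=\Theta/j$ give, in $C^\infty$,
\[
\frac{\tau_-}\e=\eta+O(\e N^2),\qquad
\frac{h-h_n}\e=-f\theta+f\int_0^\eta\Theta(\kappa\e t)\,dt+O(\e N^2).
\]
Define
\[
S(\eta)=\int_0^{\eta+N}\Theta(\kappa\e t)\,dt-\sum_{l=0}^{N-1}\Theta(\kappa\e(\eta+l+\tfrac12)).
\]
This function is bounded, because $\Theta$ is bounded and monotone. Since $\eta_--\eta_+=(\Phi(h)-\Phi(h_n))/\e$, the map $P^N$, with values in the coordinates of the cell $(N,n)$, is
\[
(\theta,\eta)\mapsto\bigl(\eta,\ \eta+f\Phi'(h_n)(\theta-S(\eta))\bigr)+O(\e^{1/5}).
\]
By Lemma \ref{lem:outer}, the same formula holds for $P^i$ and the cell $(i,n)$, with an error $o(\gamma)$. This map has an inverse with bounded derivatives. Conjugating $\iota$ by it gives
\begin{equation}\label{eq:I}
I_-(\eta_-,\eta_+)=\bigl(-\eta_-,\ \eta_+-2\eta_-+f\Phi'(h_n)(S(\eta_-)-S(-\eta_-))\bigr)+o(\gamma).
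\end{equation}

By Lemma \ref{lem:theta}, $S'(0)=\pi+O(1/\ell)$. For $k\ge2$, put $w_l=\kappa\e(\eta+l+\frac12)$. Then
\[
S^{(k)}(\eta)=O(\gamma/N)-\sum_{l=0}^{N-1}\frac{w_l^k\,\Theta^{(k)}(w_l)}{(\eta+l+\frac12)^k}.
\]
By \eqref{eq:der}, the numerators divided by $\gamma$ are bounded, and for each fixed $l$ they tend to $(-1)^{k-1}(k-1)!$. By dominated convergence,
\[
S''(\eta)/\gamma\to\sum_{l\ge0}(l+\tfrac12+\eta)^{-2}\quad\text{in }C^\infty .
\]
Hence $S(\eta)-S(-\eta)=2S'(0)\eta-\gamma\Lambda'(\eta)+o(\gamma)$. With $\tilde g_-=1-S'(0)f\Phi'(h_n)$, \eqref{eq:I} is the formula for $I_-$.

The substitution $(x,p,z)\mapsto(-x,p,-z)$, with time reversed, turns \eqref{eq:res} into the same system for the potential $v(-x)$. It exchanges the turning points. It replaces $P$ by $P^{-1}$, $i$ by $n-i$, and $(\eta_-,\eta_+)$ by $(-\eta_+,-\eta_-)$. This gives the formula for $I_+$.
\end{proof}

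\subsection{KAM tori in a well}

\begin{proof}[Proof of Proposition \ref{prop:well}]
Since $\iota P^{-1}\iota=P$, one has $I_-I_+=P^{2n}$. The linear terms of $I_\mp$ in Lemma \ref{lem:inv} have determinant $-1$, and they converge to
\[
L_-=\begin{pmatrix}-1&0\\-2g_-&1\end{pmatrix},\qquad L_+=\begin{pmatrix}1&-2g_+\\0&-1\end{pmatrix}.
\]
The product $L_0=L_-L_+$ has trace $4g_-g_+-2=2\cos2\alpha$, so it is conjugate to an irrational rotation. Both factors preserve the positive definite form
\[
Q=\left|g_-\eta_-^2-2g_-g_+\eta_-\eta_++g_+\eta_+^2\right| .
\]
The largest ellipse $\{Q<c\}$ inside the cell has area $\chi$.

The terms of order $\gamma$ in Lemma \ref{lem:inv} can be placed between the two linear factors. There they combine into the map $\id+\gamma Y_0$, where
\[
Y_0=\Phi'\cdot\bigl(f_+\Lambda'(\eta_+),\,-f_-\Lambda'(\eta_-)\bigr).
\]
This vector field has the Hamiltonian
\[
U=\Phi'\cdot\bigl(f_-\Lambda(\eta_-)+f_+\Lambda(\eta_+)\bigr).
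\]
Thus $P^{2n}=L\circ(\id+\gamma Y)+o(\gamma)$, where $L\to L_0$ and $Y=L_+Y_0L_+$ has the Hamiltonian $-U\circ L_+$. The mean of $\eta_\pm^{2k}$ over an ellipse is a positive multiple of $Q^k$. So the mean of $U\circ L_+$ is $\Phi'$ times a series in $Q^2,Q^3,\dots$ with positive coefficients, and its second derivative never vanishes.

The invariant area form is $e^{-v}dx\,dw=\sqrt{2\pi}\,e^{-h}dh\,d\tau_-$. In cell coordinates its density is a constant times $1+O(\e)$. A change of coordinates of size $O(\e)$ in $C^\infty$ makes the density constant. Lemma \ref{lem:ell} now applies to every closed ellipse $\{Q\le c\}$ in the open cell. It shows that $\cK$ covers a fraction at least $\chi-o(1)$ of the cell.

For $\zeta\in\mathcal W$, let $d_\e(\zeta)$ be the fraction covered by $\cK$ of the cell that contains $\zeta$. We have shown that $\liminf d_\e(\zeta)\ge\chi(h(\zeta))$ wherever $\Phi'\neq0$. The cells have diameter $O(\e)$, locally uniformly. So, by Fatou's lemma,
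\[
\liminf\int_{\cK\cap\Sigma}\varphi\,e^{-v}dx\,dw\ge\int_{\mathcal W}\varphi\,\chi(h)\,e^{-v_0}dx\,dw
\]
for every continuous $\varphi\ge0$ with compact support in $\mathcal W\cap\{\Phi'\ne0\}$.

The measure swept out by a subset of $\Sigma$ before its first return is the integral of the return time against $e^{-v}dx\,dw$. On compact subsets of $\mathcal W$ these orbit segments lie in $\{p>0\}$. Their return time converges uniformly to the period of \eqref{eq:res} with $\e=0$, a flow that preserves $x$ and $w$. Let $\varphi$ increase to this period.
\end{proof}

\section{Polynomial Potentials and the Harmonic Oscillator}

It remains to find good energies. Put $\Delta=1/f_-+1/f_+$ and $\rho=\pi\Phi'/\Delta$. Then
\begin{equation}\label{eq:rho}
1-g_-g_+=\rho(1-\rho)\frac{(f_-+f_+)^2}{f_-f_+}.
\end{equation}

\begin{lemma}\label{lem:good}
Let $v_0(x)=cx^d+O(x^{d+1})$ near $0$, where $c>0$ and $d\ge2$ is even. Then the good energies of the well around $0$ have positive measure in every interval $(0,h_0)$.
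\end{lemma}

\begin{proof}
As $h\to0$, both $1/f_-$ and $1/f_+$ are asymptotic to the same multiple of $h^{1/d-1}$. By \eqref{eq:phi},
\begin{equation}\label{eq:rho2}
1-\rho(h)=\int_0^h|\nu'(y)|\,\frac{\Delta(h-y)}{\Delta(h)}\,dy>0 .
\end{equation}
The integral over $[0,h/2]$ is $O(1-\nu(h))$. The integral over $[h/2,h]$ is $O(\sup_{y\le h}y|\nu'(y)|)$. Both tend to $0$ with $h$, by Lemma \ref{lem:theta}.

By \eqref{eq:rho}, the smooth function $1-g_-g_+$ is positive for small $h$ and tends to $0$. So there are intervals, arbitrarily near $0$, on which it lies in $(0,1)$ and has a non-zero derivative. All but countably many points of such an interval are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Let $c$ be the leading coefficient of $V$, and take $\lambda=(T/c)^{1/d}$. As $T\to\infty$, one has $\e\to0$ and $v\to v_0=x^d$. By dominated convergence, $\int e^{-v}\to\int e^{-v_0}$. Let $\mu_0$ be the Gibbs measure of $v_0$. Proposition \ref{prop:well}, with $\mathcal H=(0,\infty)$, and the symmetry $\iota$ give
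\begin{equation}\label{eq:cd}
\liminf_{T\to\infty}\mu(\cK)\ge\int\chi\bigl(x^d+K(|w|)\bigr)\,d\mu_0 .
\end{equation}
The right side depends only on $d$, and it is positive by Lemma \ref{lem:good}.

Now let $d=2$. If $y=K(w)$, then $yj(w)\le\sqrt{2\pi}-j(w)\le w\Theta(w)$. By Lemma \ref{lem:theta},
\[
y|\nu'(y)|=\pi yj\,\Theta'/\Theta^3\le w\Theta'/\pi\le\sqrt2/12 .
\]
The ratio in \eqref{eq:rho2} is now $(1-y/h)^{-1/2}$, and $\int_0^1((1-t)^{-1/2}-1)\,dt/t=2\ln2$. Therefore, for all $h>0$,
\[
1-\nu(h)\le1-\rho(h)\le1-\frac1{\sqrt2}+\frac{\sqrt2\,\ln2}{6}<\frac12 .
\]
Thus $\frac12<\rho\le\nu(h)<1$. Since $g_\pm=1-2\rho$ is analytic and not constant, almost every $h$ is good. For good $h$,
\[
\chi(h)=\frac\pi2\sqrt{\rho(1-\rho)}\ge\chi_*\bigl(1/\nu(h)\bigr),\qquad\text{where }\chi_*(t)=\frac{\pi\sqrt{t-1}}{2t}.
\]
On $[1,\sqrt2]$, the function $\chi_*$ increases and satisfies $\chi_*(t)\ge1.72\,(t-1)$. We use this in two ways.

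First, $h\ge K(|w|)$, so Lemma \ref{lem:theta} gives
\[
1/\nu(h)\ge\Theta(|w|)/\pi\ge\sqrt2\,(1-R^2/24).
\]
The Gaussian mean of $R^2=p^2+z^2-1-\ln p^2$ is $1+\ln2$ plus Euler's constant, which is less than $2.28$. So for each $x$, the mean of $\chi$ over $(p,z)$ exceeds $0.48$.

Second, $R^2=3$ corresponds to $w=e^{-2}$, and \eqref{eq:j} gives
\[
K(e^{-2})\le-\ln(1-\sqrt\pi\,e^{-2})<0.28 .
\]
So on the set $\{x^2\ge0.28\}$ one has $\chi\ge\chi_*(7\sqrt2/8)>0.61$ almost everywhere. This set has measure at least $1-2\sqrt{0.28/\pi}>0.4$.

The integral in \eqref{eq:cd} is therefore at least $0.4\cdot0.61+0.6\cdot0.48>0.53$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thr}]
Place the minimum at $q=0$, with $V(0)=0$. By Theorem \ref{thm:per}(2), there is a $T_0$ such that $\mu(\cK)>0$ for all $T\ge T_0$ and all $M$. If the theorem were false, there would be a sequence of pairs $(T,M)$ with $\mu(\cK)=0$, $T<T_0$ and $M^{d/2}/T\to0$.

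Take $\lambda=T^{1/d}$, so that $\e\to0$. Pass to a subsequence along which $\lambda$ converges, possibly to $0$. Then $v(x)=\lambda^{-d}V(\lambda x)$ converges in $C^\infty$ on compact sets to a potential $v_0$ as in Lemma \ref{lem:good}. Proposition \ref{prop:well}, applied to a small well around $0$, gives $\mu(\cK)>0$ far along the subsequence. This is a contradiction.
\end{proof}

\section{Conclusion}

For a periodic potential, raising the temperature drives almost all of the Gibbs measure onto invariant tori. Roughening the potential does not prevent this, and for a $C^2$ potential no tuning of the thermostat mass prevents it. For a confining polynomial the tori keep a definite share of the measure.

Two questions are not settled here. The first is whether $\mu(\cK)\to1$ for confining potentials. Our proof uses only the central ellipse of each cell and says nothing about the corners. The second is whether KAM tori exist for all $T$ and $M$. For the harmonic oscillator, Theorem \ref{thm:conf} and \cite{llm1} reduce this question to a compact interval of values of $M\omega^2/T$, where there is no small parameter.

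\end{document}
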